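\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}

\title{Multiradial SLE with spiral: \\ a short proof of transience and resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
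\maketitle

\begin{abstract}
Huang, Peltola, and Wu proved that, for $\kappa\in(0,4]$, the curves of multiradial $\SLE_\kappa$ with spiral converge to their common target, that each of them is a chordal $\SLE_\kappa$ given the others, and that given one of them the rest form a half-watermelon $\SLE_\kappa$. We give a short proof of this theorem, for any number of curves and any spiraling rate. Transience is derived from one explicit nonnegative supermartingale, with no return estimate and no use of the Gaussian free field. The resampling property is then proved one curve at a time, from the theorems of Koebe and Girsanov. The half-watermelon description follows from it directly.
\end{abstract}

\tableofcontents

\section{Introduction}

Schramm--Loewner evolution (SLE) was introduced in~\cite{Sch00} to describe a single interface of a critical planar lattice model. When a model has several interfaces, fixing all but one of them leaves a single interface in a smaller domain. The continuum version of this fact is the \emph{resampling property}: each curve is a chordal $\SLE_\kappa$ in the region left free by the others. For curves joining boundary points in a prescribed pattern, this property determines the joint law~\cite{MS16,BPW21}.

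Curves aimed at a common interior point are constructed differently. Healey~\&~Lawler~\cite{HL21} weight independent radial SLEs, run for a finite time, by a martingale. A spiraling rate was added by Krusell, Wang~\&~Wu~\cite{KWW24} for two curves, and by Huang, Peltola~\&~Wu~\cite{HPW25} in general. The construction describes only initial segments. It does not say whether the curves converge to the target, or what the law of one complete curve is given the others. The main theorem of~\cite{HPW25} answers both questions, and it has since been used to construct solutions of the radial BPZ equations~\cite{HW26}. Our purpose is to give a short and elementary proof of it.

\smallskip

Sections~\ref{subsec::loewner} and~\ref{subsec::definition} fix the notation, which follows~\cite{HPW25}. In Section~\ref{subsec::theorem} we state the theorem and compare our argument with earlier ones. Section~\ref{sec::martingale} identifies the law of one curve given initial segments of the others, Section~\ref{sec::transience} proves transience, and Section~\ref{sec::resampling} passes to complete curves.

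\subsection{Multiradial Loewner evolutions}\label{subsec::loewner}

\paragraph*{Polygons.}
A \emph{polygon} $(\Omega;\bs x;z)$ consists of a simply connected domain $\Omega\subsetneq\mathbb C$ with locally connected boundary, distinct boundary points (prime ends) $x^1,\ldots,x^p$ in counterclockwise order, and a point $z\in\Omega$. All radial laws below are defined in the unit disc $\U$ and carried to $\Omega$ by a conformal map, which is continuous on $\overline\U$. We may therefore work in $(\U;\ee^{\ii\bs\theta};0)$, with $\theta^1<\cdots<\theta^p<\theta^1+2\pi$.

\paragraph*{Radial Loewner equation.}
A \emph{slit} is a simple curve $\gamma$ that starts on $\partial\U$ and otherwise lies in $\U\setminus\{0\}$. Let $g_t\colon\U\setminus\gamma_{[0,t]}\to\U$ be conformal with $g_t(0)=0$ and $g_t'(0)>0$. We parameterize $\gamma$ by capacity, so that $g_t'(0)=\ee^t$. The continuous driving function $\xi$ and the covering map $h_t$ are defined by $g_t(\gamma_t)=\ee^{\ii\xi_t}$ and $g_t(\ee^{\ii\theta})=\ee^{\ii h_t(\theta)}$. They satisfy
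\begin{equation}\label{eqn::loewner}
\partial_t h_t(\theta)=\cot\Big(\frac{h_t(\theta)-\xi_t}{2}\Big),\qquad h_0(\theta)=\theta .
\end{equation}

\paragraph*{Multi-time parameter.}
Let $\gamma^j$ be a slit from $\ee^{\ii\theta^j}$, parameterized by its own capacity $t_j$, with maps $g^j_{t_j}$ and driving function $\xi^j$. Suppose that $\bs t=(t_1,\ldots,t_p)$ is such that the segments $\gamma^j_{[0,t_j]}$ are disjoint. Let $g_{\bs t}$ map their complement onto $\U$, with $g_{\bs t}(0)=0$ and $g'_{\bs t}(0)>0$. Let $h_{\bs t,j}$ be the covering map of $g_{\bs t}\circ(g^j_{t_j})^{-1}$, chosen continuously from $h_{\bs 0,j}=\mathrm{id}$. Then $\omega^j_{\bs t}:=h_{\bs t,j}(\xi^j_{t_j})$ is the angle of the image of the $j$th tip, and
\begin{equation}\label{eqn::capacity}
\partial_{t_j}\log g'_{\bs t}(0)=h'_{\bs t,j}(\xi^j_{t_j})^2 .
\end{equation}
The \emph{common-time parameterization} of~\cite{HL21} is the time change $t\mapsto\bs t(t)$ with $\ud t_j/\ud t=h'_{\bs t,j}(\xi^j_{t_j})^{-2}$.

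\subsection{Multiradial SLE with spiral}\label{subsec::definition}

Throughout, $\kappa\in(0,4]$, $\mu\in\R$, and $p\ge2$. Set
\[
\bb=\frac{6-\kappa}{2\kappa},\qquad \tilde\bb=\frac{\kappa-2}{4}\,\bb,\qquad \cc=(3\kappa-8)\,\bb,\qquad \lambda=\frac{p^2-1-\mu^2}{2\kappa},
\]
and define the partition function
\[
\LZ(\bs\theta)=\exp\Big(\frac\mu\kappa\sum_{j}\theta^j\Big)\prod_{i<j}\big|\ee^{\ii\theta^j}-\ee^{\ii\theta^i}\big|^{2/\kappa}.
\]
Let $m_{\bs t}$ be the mass of Brownian loops in $\U$, where a loop meeting $n\ge1$ of the segments $\gamma^j_{[0,t_j]}$ is counted $n-1$ times. Then $m_{\bs 0}=0$ and, by~\cite{JL18,HL21},
\begin{equation}\label{eqn::loop}
\partial_{t_j}m_{\bs t}=-\tfrac13(\mathcal S h_{\bs t,j})(\xi^j_{t_j})+\tfrac16\big(1-h'_{\bs t,j}(\xi^j_{t_j})^2\big),
\qquad \mathcal Sh=\frac{h'''}{h'}-\frac32\Big(\frac{h''}{h'}\Big)^2 .
\end{equation}
These equations are the definition of $m_{\bs t}$ in~\cite{HPW25}, and they are all that we use about it. Put
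\[
M_{\bs t}=\exp\Big(\frac\cc2m_{\bs t}-\tilde\bb\sum_jt_j\Big)\,g'_{\bs t}(0)^{\tilde\bb+\lambda}\,\LZ(\bs\omega_{\bs t})\prod_jh'_{\bs t,j}(\xi^j_{t_j})^{\bb}
\]
if the segments are disjoint, and $M_{\bs t}=0$ otherwise.

\begin{definition}[Multiradial SLE with spiral]\label{def::multiradial}
Let $\mathsf P_p$ be the law of $p$ independent radial $\SLE_\kappa$ curves from $\ee^{\ii\theta^1},\ldots,\ee^{\ii\theta^p}$ to $0$. The \emph{$p$-radial $\SLE^\mu_\kappa$} is the law $\PP$ obtained by tilting $\mathsf P_p$ by $M$. That is, for each $\bs t$, the law of $(\gamma^j_{[0,t_j]})_{1\le j\le p}$ under $\PP$ has density $M_{\bs t}/M_{\bs 0}$ with respect to its law under $\mathsf P_p$.
\end{definition}

We check in Proposition~\ref{prop::finite} that $M$ is a true martingale. Thus $\PP$ exists, and tilting locally, before the curves collide, gives the same measure.

\subsection{Radial resampling property}\label{subsec::theorem}

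\begin{definition}[Half-watermelon SLE]\label{def::watermelon}
Let $\eta^1,\ldots,\eta^n$ be random curves in $\Omega$ from boundary points $x^1,\ldots,x^n$ to a boundary point $y$, any two of which meet only at $y$. They form a \emph{half-$n$-watermelon $\SLE_\kappa$} if, for every $j$, given the other curves, $\eta^j$ is a chordal $\SLE_\kappa$ from $x^j$ to $y$ in the component of their complement adjacent to $x^j$.
\end{definition}

This is the definition in~\cite{HPW25}. It determines the law~\cite[Section~4]{MS16}, although our proof does not use this fact.

\begin{theorem}[{\cite[Theorem~1.3]{HPW25}}]\label{thm::main}
Fix $\kappa\in(0,4]$, $\mu\in\R$, and $p\ge2$. Let $(\gamma^1,\ldots,\gamma^p)$ be $p$-radial $\SLE^\mu_\kappa$ in a polygon $(\Omega;\bs x;z)$.
\begin{enumerate}
\item\label{item::marginal} The curve $\gamma^1$ is a radial $\SLE^\mu_\kappa(2,\ldots,2)$ from $x^1$ to $z$ with force points $x^2,\ldots,x^p$.
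\item\label{item::transience} Almost surely, every curve converges to $z$, both in the multi-time and in the common-time parameterization.
\item\label{item::resampling} For every $j$, given $(\gamma^i)_{i\ne j}$, the curve $\gamma^j$ is a chordal $\SLE_\kappa$ from $x^j$ to $z$ in the component $\Omega_j$ of $\Omega\setminus\bigcup_{i\ne j}\gamma^i$ adjacent to $x^j$.
\item\label{item::watermelon} Given $\gamma^1$, the curves $\gamma^2,\ldots,\gamma^p$ form a half-$(p-1)$-watermelon $\SLE_\kappa$ in $\Omega\setminus\gamma^1$ from $x^2,\ldots,x^p$ to $z$.
\end{enumerate}
\end{theorem}

The case $p=2$ is due to~\cite{KWW24}. The general proof in~\cite{HPW25} has two substantial parts. The first is the transience of $\gamma^1$, obtained by extending the return estimates of Lawler~\cite{Law13} with Bessel process estimates and monotone couplings. The second is Item~\ref{item::watermelon}. It requires a multi-time martingale for half-watermelon SLE, and bounds on partition functions showing that multiradial SLE converges to it as the target approaches the boundary. Item~\ref{item::resampling} and the transience of the other curves are then inherited from the half-watermelon.

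Abuzaid, Healey~\&~Peltola~\cite{AHP26} found a more direct proof of transience for $\mu=0$ and $\kappa\le8/3$, by escape estimates. For a single curve, further return estimates are proved in~\cite{FL15,CHW26}, and transience with one force point is proved in~\cite{MS17} by imaginary geometry. Ang~\&~Yu~\cite{AY24} extend the latter theory to several force points. We use none of these results. The return and escape estimates give rates, which our argument does not.

\smallskip

Our proof differs in two ways. First, transience comes from the finiteness of one integral (Lemma~\ref{lem::integral}). The integral controls both the approach of the curve to the unit circle and the cost of merging all force points into one. With one force point, the curve is self-similar at a sequence of stopping times, and staying away from the circle then forces convergence to the origin. Second, we prove Item~\ref{item::resampling} before Item~\ref{item::watermelon}. It concerns a single curve, whose force points and target merge as the other curves grow, so it suffices to bound one drift. Item~\ref{item::watermelon} is then immediate from Definition~\ref{def::watermelon}.

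Several ingredients are borrowed. The computation in Section~\ref{sec::martingale} is standard~\cite{LSW03,SW05,Dub07,HL21,HPW25} and is included for completeness. Deducing transience from boundary avoidance and self-similarity is the scheme of Rohde~\&~Schramm~\cite[Section~7]{RS05} for chordal SLE. Finding a conditional law by letting the conditioning curves run to the origin is taken from~\cite{HPW25}; see also~\cite{KWW24}. To our knowledge, Lemma~\ref{lem::integral} and its use here are new.

\section{Multi-time parameter martingale}\label{sec::martingale}

The aim of this section is Proposition~\ref{prop::finite}, which describes one curve given initial segments of the others. We first collect what we need about a single curve.

\subsection{Radial SLE with spiral and force points}

For a slit from $\ee^{\ii\theta^1}$ and $a\in(\theta^1,\theta^1+2\pi)$, we write, suppressing the time variable,
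\[
X_a=h_t(a)-\xi_t\in(0,2\pi),\qquad c_a=\cot(X_a/2),\qquad f_a=\csc(X_a/2).
\]
For $a=\theta^j$ we write $X_j,c_j,f_j$. Note that $f_a^2=1+c_a^2$. Differentiating~\eqref{eqn::loewner} gives
\begin{equation}\label{eqn::derivative}
h_t'(a)=\exp\Big(-\frac12\int_0^tf_a^2\,\ud s\Big).
\end{equation}
For $\bs\rho=(\rho_2,\ldots,\rho_p)$, \emph{radial $\SLE^\mu_\kappa(\bs\rho)$} with force points $\ee^{\ii\theta^2},\ldots,\ee^{\ii\theta^p}$ is driven by the solution of
\begin{equation}\label{eqn::sde}
\ud\xi=\sqrt\kappa\,\ud B-\Lambda\,\ud t,\qquad \xi_0=\theta^1,\qquad\text{where}\quad\Lambda=\sum_{j=2}^p\frac{\rho_j}2c_j-\mu
\end{equation}
and $B$ is a standard Brownian motion. Thus $\ud X_a=(c_a+\Lambda)\,\ud t-\sqrt\kappa\,\ud B$. We put $\bar\rho=\sum_j\rho_j$.

Besides basic facts on conformal maps~\cite{Pom92}, we use the following standard results.
\begin{itemize}
\item[(F1)] For $\kappa\le4$, chordal and radial $\SLE_\kappa$ are simple curves which, at finite times, meet the boundary only at their starting point~\cite{RS05,Law05}.
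\item[(F2)] Chordal $\SLE_\kappa$ in $\U$ from $\ee^{\ii\theta}$ to $\ee^{\ii\vartheta}$ is a radial $\SLE^0_\kappa(\kappa-6)$ with force point $\ee^{\ii\vartheta}$, until it disconnects $0$ from $\ee^{\ii\vartheta}$~\cite[Theorem~3]{SW05}.
\item[(F3)] If $\gamma$ is a slit from $\ee^{\ii\theta^1}$ and $\theta^1<a<b<\theta^1+2\pi$, then a Brownian excursion in $\U$ from $\ee^{\ii a}$ to $\ee^{\ii b}$ avoids $\gamma_{[0,t]}$ with probability
\[
q_t=h_t'(a)\,h_t'(b)\,\frac{\sin^2((b-a)/2)}{\sin^2((h_t(b)-h_t(a))/2)} .
\]
This is the formula of~\cite{Vir03} (see also~\cite[Section~4]{LSW03}), written in the disc.
\item[(F4)] Let two equations of the form~\eqref{eqn::sde} have drifts that differ by $\beta$, and let both generate slits up to a stopping time $T\le\infty$. Suppose that $\int_0^T\beta^2\,\ud t\le\kappa\delta$ for every slit, where $\delta$ is a constant. By Girsanov's theorem, the two laws stopped at $T$ are equivalent, with a density whose second moment is at most $\ee^\delta$. Hence their total variation distance is at most $\sqrt{\ee^\delta-1}$.
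\end{itemize}

\begin{lemma}\label{lem::slit}
If all $\rho_j\ge0$, then radial $\SLE^\mu_\kappa(\bs\rho)$ is almost surely defined for all times and generated by a slit.
\end{lemma}

\begin{proof}
Force points of weight zero do not affect $\xi$, so we discard them. Let $\tau$ be the first time at which some $X_j$ reaches $\{0,2\pi\}$. On $[0,\tau)$, the process $U=\sum_j\rho_j\log f_j\ge0$ has drift
\[
\sum_j\rho_j\Big(\frac\kappa8-\frac{4-\kappa}8\,c_j^2\Big)-(\Lambda+\mu)\Lambda\;\le\;\frac{\bar\rho}2+\frac{\mu^2}4 .
\]
For each $n$, the local martingale part of $U$ is therefore bounded below on $[0,\tau\wedge n)$, and so it converges almost surely. Thus $U$ stays bounded there, and $\tau=\infty$. It follows that $\Lambda$ is locally bounded. By Girsanov's theorem, the law of $\xi$ on each finite interval is absolutely continuous with respect to that of $\theta^1+\sqrt\kappa B$, and (F1) applies.
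\end{proof}

\subsection{Conditional laws at finite times}

\begin{proposition}\label{prop::finite}
The measure $\PP$ exists, and under it the curves are disjoint slits. Fix $j$ and finite times $t_i\ge0$, $i\ne j$. Given $(\gamma^i_{[0,t_i]})_{i\ne j}$, the curve $\gamma^j$ is a radial $\SLE^\mu_\kappa(2,\ldots,2)$ from $\ee^{\ii\theta^j}$ to $0$ in $\U\setminus\bigcup_{i\ne j}\gamma^i_{[0,t_i]}$, with force points at the tips $\gamma^i_{t_i}$.
\end{proposition}

\begin{proof}
Freeze disjoint slits $\gamma^i_{[0,t_i]}$, $i\ne j$. Let $\gamma^j$ be a radial $\SLE_\kappa$ in $\U$, with time $s=t_j$ and driving function $\xi$. Let $\tau$ be the time when it hits the frozen slits, and let $\hat{\bs t}$ be $\bs t$ with $t_j$ replaced by $0$.

\smallskip
\textbf{Step 1.} We compute $\ud M$ for $s<\tau$. Write $H_s=h_{\bs t,j}$, and let $H',H'',H'''$ be its derivatives at $\xi_s$. The curve $g_{\hat{\bs t}}(\gamma^j)$ has driving function $\omega^j$ and capacity $u=\log(g'_{\bs t}(0)/g'_{\hat{\bs t}}(0))$, with $\ud u=(H')^2\ud s$. For $i\ne j$, put $c_i=\cot((\omega^i-\omega^j)/2)$, and let $S=\sum_{i\ne j}c_i$. By~\eqref{eqn::loewner} and~\eqref{eqn::derivative},
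\begin{gather*}
\ud\omega^i=c_i\,\ud u,\qquad \ud\log h'_{\bs t,i}(\xi^i_{t_i})=-\tfrac12(1+c_i^2)\,\ud u,\\
\partial_sH_s(\theta)=(H')^2\cot\Big(\frac{H_s(\theta)-\omega^j}2\Big)-H_s'(\theta)\cot\Big(\frac{\theta-\xi_s}2\Big).
\end{gather*}
Expanding the last identity at $\theta=\xi_s$ and applying It\^o's formula gives
\begin{align*}
\ud\omega^j&=H'\,\ud\xi-\kappa\bb H''\,\ud s,\\
\ud\log H'&=\frac{H''}{H'}\,\ud\xi+\bigg(\frac{3\kappa-8}6\,\frac{H'''}{H'}+\frac{1-\kappa}2\Big(\frac{H''}{H'}\Big)^2+\frac{1-(H')^2}6\bigg)\ud s .
\end{align*}
Up to a factor that does not depend on $s$, we have $M=N\tilde N$, where
\[
N=\exp\Big(\frac\cc2m_{\bs t}+\tilde\bb(u-s)\Big)(H')^\bb,\qquad
\tilde N=\ee^{\lambda u}\,\LZ(\bs\omega)\prod_{i\ne j}h'_{\bs t,i}(\xi^i_{t_i})^\bb .
\]
By~\eqref{eqn::loop}, the terms $H'''/H'$, $(H''/H')^2$, and $1-(H')^2$ enter the drift of $\ud N/N$ with the coefficients
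\[
\frac{(3\kappa-8)\bb-\cc}6,\qquad \frac{(1-\kappa)\bb+\kappa\bb^2}2+\frac\cc4,\qquad \frac\bb6+\frac\cc{12}-\tilde\bb .
\]
All three vanish, so $\ud N/N=\bb\,(H''/H')\,\ud\xi$.

For $\tilde N$, we use $\kappa\,\partial_i\log\LZ=\mu+\sum_{k\ne i}\cot((\omega^i-\omega^k)/2)$ and $(c_i-c_k)\cot((\omega^i-\omega^k)/2)=-1-c_ic_k$. They give $\kappa\,\ud\tilde N/\tilde N=(\mu-S)\,\ud\omega^j+L\,\ud u$, where, with all indices different from $j$,
\[
L=\kappa\lambda+\tfrac12(\mu-S)^2+\sum_ic_i(\mu+c_i)-\sum_{i<k}(1+c_ic_k)-\tfrac32\sum_i(1+c_i^2)=\kappa\lambda+\frac{\mu^2-p^2+1}2=0 .
\]
In the product $N\tilde N$, the covariation cancels the drift of $\omega^j$. Hence
\[
\frac{\ud M}M=\Big(\bb\,\frac{H''}{H'}+\frac{\mu-S}\kappa\,H'\Big)\ud\xi .
\]
After tilting by $M$, we have $\ud\omega^j=\sqrt\kappa H'\,\ud\tilde B+(\mu-S)\,\ud u$ for a Brownian motion $\tilde B$. In the time $u$, this is~\eqref{eqn::sde} with all weights equal to $2$.

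\smallskip
\textbf{Step 2.} We remove the localization. Let $\mathsf Q$ be the law that the proposition claims for $\gamma^j$. Let $T_n$ be the first time when $M\ge n$ or $\gamma^j$ is within $1/n$ of the frozen slits, so that $T_n\uparrow\tau$. By Step~1, for every event $A$ determined by $\gamma^j_{[0,s]}$,
\[
\mathsf Q[A,\ T_n>s]=\mathsf E\big[M_{\bs t}/M_{\hat{\bs t}}\,;\ A,\ T_n>s\big],
\]
where $\mathsf E$ is the expectation for radial $\SLE_\kappa$. Under $\mathsf Q$, the curve avoids the frozen slits by Lemma~\ref{lem::slit}. It also comes arbitrarily close to $0$, so its capacity in $\U$ is unbounded. Letting $n\to\infty$ gives
\begin{equation}\label{eqn::density}
\mathsf Q[A]=\mathsf E\big[M_{\bs t}/M_{\hat{\bs t}}\,;\ A\big].
\end{equation}
Thus $M$ is a true martingale in each time variable; if the frozen slits intersect, it is identically zero. The densities $M_{\bs t}/M_{\bs 0}$ are therefore consistent, and $\PP$ exists by Kolmogorov's extension theorem. The curves are disjoint because $M$ vanishes otherwise. Finally, \eqref{eqn::density} identifies the conditional law of $\gamma^j$ as $\mathsf Q$.
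\end{proof}

\section{Radial SLE with force points: transience}\label{sec::transience}

Throughout this section, $\gamma$ is a radial $\SLE^\mu_\kappa(\bs\rho)$ in $(\U;\ee^{\ii\bs\theta};0)$ with all $\rho_j\ge0$.

\begin{proposition}\label{prop::transience}
Almost surely, $\gamma_t\to0$ as $t\to\infty$.
\end{proposition}

This is~\cite[Proposition~A.1]{HPW25}. For $\bs\rho=0$ and $\mu=0$, it is the transience of ordinary radial $\SLE_\kappa$, $\kappa\le4$, first proved in~\cite{Law13}.

\subsection{A supermartingale}

Fix $\theta^1<a<b<\theta^1+2\pi$ such that $[a,b]$ contains $\theta^2,\ldots,\theta^p$. Put
\[
\Delta=X_b-X_a,\qquad v=c_a-c_b>0,\qquad w=f_a-f_b .
\]
By~\eqref{eqn::loewner}, $\ud\Delta=-v\,\ud t$. Hence $\Delta$ decreases from $\Delta_0=b-a<2\pi$, and
\begin{equation}\label{eqn::L1}
\int_0^\infty v\,\ud t\le\Delta_0 .
\end{equation}
From $v=f_af_b\sin(\Delta/2)$ and $1+c_ac_b=f_af_b\cos(\Delta/2)$, we get
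\begin{equation}\label{eqn::vw}
v^2-w^2=2f_af_b\big(1-\cos(\Delta/2)\big)=2v\tan(\Delta/4).
\end{equation}
In particular, $|w|\le v$.

\begin{lemma}\label{lem::integral}
Almost surely, $\int_0^\infty v^2\,\ud t<\infty$.
\end{lemma}

\begin{proof}
Consider
\[
G=\int_{X_a}^{X_b}\csc(x/2)\,\ud x\;\ge\;0 .
\]
By It\^o's formula,
\[
\ud G=\sqrt\kappa\,w\,\ud B-\Big(1-\frac\kappa4\Big)(f_ac_a-f_bc_b)\,\ud t-w\Lambda\,\ud t .
\]
The middle term is nonpositive, because $\kappa\le4$ and $\csc(x/2)\cot(x/2)$ is decreasing on $(0,2\pi)$.

To bound the last term, set $C=|\mu|+\frac{\bar\rho}2\tan(\Delta_0/4)$. If $w>0$, then $X_a+X_b<2\pi$, and so $X_b<\pi+\Delta_0/2$. In this case $c_j\ge c_b\ge-\tan(\Delta_0/4)$ for every $j$, whence $\Lambda\ge-C$. By symmetry, $\Lambda\le C$ if $w<0$. Thus $-w\Lambda\le C|w|\le Cv$ at all times.

We conclude that $G+C\Delta$ is a nonnegative local supermartingale. Its local martingale part $\sqrt\kappa\int_0^tw\,\ud B$ is bounded below by $-G_0-C\Delta_0$, so it has finite quadratic variation. That is, $\int_0^\infty w^2\,\ud t<\infty$ almost surely. By~\eqref{eqn::L1} and~\eqref{eqn::vw},
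\[
\int_0^\infty v^2\,\ud t\le\int_0^\infty w^2\,\ud t+2\Delta_0\tan(\Delta_0/4)<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem::circle}
Almost surely, $\limsup_{t\to\infty}|\gamma_t|<1$.
\end{lemma}

\begin{proof}
By~\eqref{eqn::derivative}, the avoidance probability in (F3) satisfies
\[
\partial_t\log q_t=-\tfrac12(f_a^2+f_b^2)+v\cot(\Delta/2)=-\tfrac12(f_a^2+f_b^2)+1+c_ac_b=-\tfrac12v^2 .
\]
By Lemma~\ref{lem::integral}, $\lim_{t\to\infty}q_t>0$ almost surely. So some path in $\U$ from $\ee^{\ii a}$ to $\ee^{\ii b}$ avoids all of $\gamma$. This path separates $\gamma$ from the open arc $\{\ee^{\ii\theta}:a<\theta<b\}$, and it has positive distance from each point of the arc. Hence $\gamma$ does not accumulate on the arc. Letting $a\downarrow\theta^1$ and $b\uparrow\theta^1+2\pi$ along sequences, we find that $\gamma$ can accumulate on $\partial\U$ only at its starting point.

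By the Markov property, the same holds for the curve $(g_1(\gamma_t))_{t\ge1}$. Suppose that $|\gamma_{t_n}|\to1$ for some $t_n\to\infty$. Then $|g_1(\gamma_{t_n})|\to1$, and so $g_1(\gamma_{t_n})\to\ee^{\ii\xi_1}$. Since $g_1^{-1}$ is continuous on $\overline\U$, it follows that $\gamma_{t_n}\to\gamma_1\in\U$. This is a contradiction.
\end{proof}

\subsection{Transience --- proof of Proposition~\ref{prop::transience}}

\begin{proof}[Proof of Proposition~\ref{prop::transience}]
\textbf{Step 1.} Suppose that there is one force point, of weight $\rho$. Then $X_2$ is a diffusion on $(0,2\pi)$ with drift $(1+\rho/2)\cot(x/2)-\mu$. Its scale function has derivative $\ee^{2\mu x/\kappa}\sin(x/2)^{-(4+2\rho)/\kappa}$, which is not integrable at either endpoint. So $X_2$ is recurrent~\cite[Proposition~5.5.22]{KS91}, and the stopping times $\sigma_n=\inf\{t\ge n:X_2=\pi\}$ are finite.

By the strong Markov property and rotation invariance, the law of
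\[
r_n=\limsup_{t\to\infty}|g_{\sigma_n}(\gamma_t)|
\]
does not depend on $n$. By Lemma~\ref{lem::circle}, $r_n<1$. Koebe's growth theorem gives $|g_t^{-1}(\zeta)|\le\ee^{-t}(1-|\zeta|)^{-2}$ for $\zeta\in\U$. Therefore
\[
\limsup_{t\to\infty}|\gamma_t|\le\ee^{-n}(1-r_n)^{-2}\qquad\text{for every }n.
\]
The right-hand side tends to $0$ in probability, so $\gamma_t\to0$ almost surely.

\smallskip
\textbf{Step 2.} If there are several force points, take $a=\theta^2$ and $b=\theta^p$. We compare $\gamma$ with radial $\SLE^\mu_\kappa(\bar\rho)$ having the single force point $\ee^{\ii\theta^2}$. The drifts differ by
\[
\beta=\sum_j\frac{\rho_j}2(c_2-c_j)\in\big[0,\bar\rho v/2\big].
\]
By (F4), the two laws are equivalent when stopped at $T_n=\inf\{t:\int_0^tv^2\,\ud s=n\}$. The event $\{T_n=\infty,\ \gamma_t\not\to0\}$ is determined by the stopped curve. It is null for one force point by Step~1, so it is null for $\gamma$. By Lemma~\ref{lem::integral}, almost surely $T_n=\infty$ for some $n$.
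\end{proof}

\section{Multiradial SLE with spiral: resampling}\label{sec::resampling}

Taking $t_i=0$ for all $i\ne j$ in Proposition~\ref{prop::finite} shows that each $\gamma^j$ is a radial $\SLE^\mu_\kappa(2,\ldots,2)$ under $\PP$. By Proposition~\ref{prop::transience}, each curve converges to $0$, and we set $\gamma^j_\infty=0$. The completed curves are simple arcs, any two of which meet only at $0$. One more statement is needed for the theorem.

\begin{proposition}\label{prop::resampling}
Under $\PP$, given $(\gamma^i)_{i\ne j}$, the curve $\gamma^j$ is a chordal $\SLE_\kappa$ in $\Omega_j$ from $x^j=\ee^{\ii\theta^j}$ to $0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
We have just seen Item~\ref{item::marginal} and transience in the multi-time parameterization. In common time, \eqref{eqn::capacity} gives $\log g'_{\bs t(t)}(0)=pt$, so $t_j(t)\le pt$. Also $t_j(t)\ge t$, since $h'_{\bs t,j}(\xi^j_{t_j})\le1$ by~\eqref{eqn::derivative}. Thus the time change is defined for all $t$ and $t_j(t)\to\infty$, which completes Item~\ref{item::transience}.

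Item~\ref{item::resampling} is Proposition~\ref{prop::resampling}. Now condition on $\gamma^1$. The curves $\gamma^2,\ldots,\gamma^p$ run in $\U\setminus\gamma^1$ to its boundary point $0$, and they meet only there. For $j\ge2$, conditioning further on the curves $\gamma^i$ with $i\notin\{1,j\}$ makes $\gamma^j$ a chordal $\SLE_\kappa$ in $\Omega_j$, by Item~\ref{item::resampling}. This is Definition~\ref{def::watermelon}, so Item~\ref{item::watermelon} holds.
\end{proof}

\subsection{From radial SLE to chordal SLE}

For a curve $\eta$ from $0$ in the upper half-plane $\HH$, let $\eta^{[r]}$ be $\eta$ stopped when it first reaches $\{|\zeta|=r\}$. We regard stopped curves modulo reparameterization, with the uniform metric. Let $\mathsf S_r$ be the law of $\eta^{[r]}$ for chordal $\SLE_\kappa$ from $0$ to $\infty$.

\begin{lemma}\label{lem::far}
Let $\eta$ be a radial $\SLE^\mu_\kappa(2,\ldots,2)$ in $\HH$ from $0$ to $z$, with force points $y^2,\ldots,y^p\in\R\cup\{\infty\}$, one of which is $\infty$. Suppose that $z$ and all $y^i$ have modulus at least $R>r$. Then the total variation distance between the law of $\eta^{[r]}$ and $\mathsf S_r$ is at most $\varepsilon(r/R)$. Here the function $\varepsilon$ depends only on $\kappa,\mu,p$, and $\varepsilon(x)\to0$ as $x\to0$.
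\end{lemma}

\begin{proof}
Map $(\HH;0,y^2,\ldots,y^p;z)$ onto $(\U;\ee^{\ii\bs\theta};0)$, and say $y^k=\infty$. By (F2), both processes solve equations of the form~\eqref{eqn::sde}, and their drifts differ by
\[
\beta=\mu-\sum_{i=2}^pc_i+\frac{\kappa-6}2\,c_k,\qquad\text{so that}\quad|\beta|\le(|\mu|+4)\sum_{i=2}^pf_i .
\]
Let $T$ be the capacity time at which the curve in $\HH$ reaches modulus $r$. For $t\le T$, the derivative $h_t'(\theta^i)$ is the ratio of the Poisson kernels, from $z$ to $y^i$, of $\HH\setminus\eta_{[0,t]}$ and of $\HH$. The Poisson kernel is monotone in the domain, so we may bound this ratio below by removing the whole half-disc of radius $r$. The map $\zeta\mapsto\zeta+r^2/\zeta$ then gives, with $y=y^i$ and $1/\infty=0$,
\[
h_t'(\theta^i)\ge\frac{(1-r^2/|z|^2)(1-r^2/y^2)}{|1-r^2/(zy)|^2}\ge\Big(\frac{R^2-r^2}{R^2+r^2}\Big)^2 .
\]
By~\eqref{eqn::derivative} and the Cauchy--Schwarz inequality, for every slit,
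\[
\int_0^T\beta^2\,\ud t\le4(p-1)^2(|\mu|+4)^2\log\frac{R^2+r^2}{R^2-r^2}.
\]
The lemma follows from (F4).
\end{proof}

\subsection{Conditional law --- proof of Proposition~\ref{prop::resampling}}

\begin{proof}[Proof of Proposition~\ref{prop::resampling}]
For $t\le\infty$, let $\LG_t$ be the $\sigma$-field generated by $(\gamma^i_{[0,t]})_{i\ne j}$. For $t<\infty$, put
\[
D_t=\U\setminus\bigcup_{i\ne j}\gamma^i_{[0,t]},\qquad K_t=\bigcup_{i\ne j}\gamma^i_{[t,\infty]} .
\]
By transience, the compact sets $K_t$ decrease to $\{0\}$. Fix $k\ne j$, and let $\varphi_t\colon D_t\to\HH$ be the conformal map with $\varphi_t(x^j)=0$, $|\varphi_t'(x^j)|=1$, and $\varphi_t(\gamma^k_t)=\infty$. It is $\LG_t$-measurable, and its inverse extends continuously to $\overline\HH\cup\{\infty\}$.

The domain $\Omega_j$ is a Jordan domain if $p\ge3$, and a slit disc with tip $0$ if $p=2$. In both cases, a conformal map $\Phi\colon\HH\to\Omega_j$ extends continuously to $\overline\HH\cup\{\infty\}$, and each of $x^j$ and $0$ has exactly one preimage. Normalize it by $\Phi(0)=x^j$, $|\Phi'(0)|=1$, and $\Phi(\infty)=0$. Then $\Phi$ is $\LG_\infty$-measurable, and $\eta=\Phi^{-1}(\gamma^j)$ is a curve from $0$ to $\infty$. We must show that $\eta$ is a chordal $\SLE_\kappa$ independent of $\LG_\infty$.

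\smallskip
\textbf{Step 1.} We show that $\psi_t=\varphi_t\circ\Phi$ is close to the identity. Let
\[
R_t=\inf\{|\zeta|:\zeta\in\overline\HH,\ \Phi(\zeta)\in K_t\}>0 .
\]
Since $K_t\downarrow\{0\}$ and $\Phi^{-1}(0)=\infty$, we have $R_t\to\infty$. The map $\Phi$ sends $(-R_t,R_t)$ into $\partial\Omega_j\setminus K_t$, which is contained in $\partial D_t\setminus\{\gamma^k_t\}$. So $\psi_t$ has real boundary values on this interval. By Schwarz reflection, it extends to a univalent function on the disc $B(0,R_t)$, with $\psi_t(0)=0$ and $\psi_t'(0)=1$. This has two consequences.
\begin{itemize}
\item[(a)] By the growth theorem and the Schwarz lemma, $|\psi_t(\zeta)-\zeta|\le C|\zeta|^2/R_t$ for $|\zeta|\le R_t/2$, with an absolute constant $C$. Thus $\psi_t\to\mathrm{id}$ locally uniformly.
\item[(b)] By the one-quarter theorem and symmetry, every point of $\overline\HH\cap B(0,R_t/4)$ is $\psi_t(\zeta)$ for some $\zeta\in\overline\HH\cap B(0,R_t)$. Its image under $\varphi_t^{-1}$ is $\Phi(\zeta)\notin K_t$. As $K_t$ contains $0$ and the tips, the points $\varphi_t(0)$ and $\varphi_t(\gamma^i_t)$, $i\ne j$, all have modulus at least $R_t/4$.
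\end{itemize}

\textbf{Step 2.} We pass to the limit. By Proposition~\ref{prop::finite}, given $\LG_t$, the curve $\psi_t(\eta)=\varphi_t(\gamma^j)$ is a radial $\SLE^\mu_\kappa(2,\ldots,2)$ in $\HH$, with target $\varphi_t(0)$ and force points $\varphi_t(\gamma^i_t)$. By (b) and Lemma~\ref{lem::far}, for every $r>0$ and every bounded continuous function $F$,
\begin{equation}\label{eqn::limit}
\E\big[F(\psi_t(\eta)^{[r]})\,\big|\,\LG_t\big]\longrightarrow\int F\,\ud\mathsf S_r\qquad\text{almost surely as }t\to\infty .
\end{equation}

The time at which $\eta$ first reaches modulus $r$ is finite and nondecreasing in $r$, so it has countably many discontinuities. By Fubini's theorem, almost every $r$ is almost surely a continuity point. For such $r$, (a) implies that $\psi_t(\eta)^{[r]}\to\eta^{[r]}$ almost surely. If $A\in\LG_s$ with $s<\infty$, then~\eqref{eqn::limit} and bounded convergence give
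\[
\E\big[F(\eta^{[r]});A\big]=\lim_{t\to\infty}\E\big[F(\psi_t(\eta)^{[r]});A\big]=\PP[A]\int F\,\ud\mathsf S_r .
\]
These events $A$ form an algebra that generates $\LG_\infty$. Hence $\eta^{[r]}$ has law $\mathsf S_r$ and is independent of $\LG_\infty$. Letting $r\to\infty$ through such values finishes the proof.
\end{proof}

\end{document}
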